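# A short proof of the Poulsen theorem for full free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioana, Spaas and Vigdorovich determined when the trace simplex of a full free product of C\*-algebras is the Poulsen simplex. We give a short, self-contained proof of their theorem, including density in the Wasserstein topology. Their inductive construction of factorial perturbations is replaced by one explicit unitary and one identity for central projections.

## 1. Introduction

All C\*-algebras, subalgebras and representations are unital. For a separable C\*-algebra $B$, let $T(B)$ be its simplex of tracial states. A trace is extreme exactly when its GNS von Neumann algebra is a factor. An extreme trace is *$k$-dimensional* if this factor is $\mathbb M_k=M_k(\mathbb C)$, and *isolated* if it is isolated among the extreme traces.

**Theorem A** ([ISV, Theorem A and Corollary D]). *Let $A_1,A_2$ be separable C\*-algebras such that each $T(A_i)$ is non-empty and does not consist of a single 1-dimensional trace. Let $A=A_1*A_2$ be their full free product. The following are equivalent.*

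1. *$T(A)$ is a Poulsen simplex, that is, its extreme points are dense.*
2. *If one of $A_1,A_2$ has an isolated extreme 1-dimensional trace, then the other has no isolated extreme finite-dimensional trace.*
3. *$A$ has no isolated extreme finite-dimensional trace.*

*When these conditions hold, the infinite-dimensional extreme traces are dense in $T(A)$, even in the Wasserstein topology.*

### Previous work

Dabrowski [Da] proved the Poulsen property for free products of copies of $C([-1,1])$. Orovitz, Slutsky and Vigdorovich [OSV] proved it in further cases, including free groups and $\mathbb M_n*\mathbb M_n$ for $n\ge4$. Gao, Ioana and Vigdorovich [GIV] have since treated surface groups.

The only proof of Theorem A that I know of is the one in [ISV]. Its core is a perturbation theorem, [ISV, Theorem E], which makes two von Neumann algebras generate a II$_1$ factor after a small unitary conjugation of one of them. Its proof occupies Sections 4 and 5 of that paper. It starts from pairs of projections and reaches finite-dimensional abelian algebras through a series of inductions modelled on [Dy]. It then passes to general algebras using amalgamated free products and the relative commutant theorem of [IPP].

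### What is new

A *block* of a tracial von Neumann algebra $(M,\tau)$ is a central projection $p$ such that $Mp\cong\mathbb M_{k_p}$ for some integer $k_p\geq 1$. Distinct blocks are orthogonal, so there are at most countably many. Put
$$c(M)=\max_{p\text{ a block}}\frac{\tau(p)}{k_p^2},$$
with $c(M)=0$ if there are no blocks. Note that $c(M)<1$ unless $M=\mathbb C$.

Let $Q=L^\infty[0,1]$ with the Lebesgue trace. For $0<t\le2\pi$, let $u_t\in Q$ be the unitary $u_t(s)=\exp(\mathrm its)$. Then $\|u_t-1\|\le t$.

**Theorem B.** *Let $M_1,M_2\neq\mathbb C$ be von Neumann subalgebras of $(M,\tau)$, not both of dimension 2, with $c(M_1)+c(M_2)\le1$. Then for every $0<t\le 2\pi$, the subalgebra $M_1\vee u_tM_2u_t^*$ of the tracial free product $M*Q$ is a II$_1$ factor.*

The main new ingredient is the identity of Proposition 3, from which factoriality follows by Jensen's inequality. The proof treats all pairs $M_1,M_2$ at once. It needs no induction on the algebras, no amalgamated free products and no intertwining theory. The only fact it uses about free products is the decomposition of $L^2(M*Q)$ into reduced words.

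Theorem B is also stronger than [ISV, Theorem E]. That result has the larger quantity $\max_p\tau(p)/k_p$ in place of $c$, and its unitary is close to $1$ in $\|\cdot\|_2$ rather than in norm. Since $Q\cong L(\mathbb Z)$, Theorem B answers [ISV, Question 1.2(b)] affirmatively. Its hypothesis is the condition of Dykema [Dy] and Ueda [Ue] for $M_1*M_2$ to be a II$_1$ factor. We do not use their results.

### Credits

The deduction of Theorem A in Section 3 follows the strategy of [ISV], including the splitting of non-isolated atoms and the obstruction argument. All steps are proved here. The operator in Lemma 1 is modelled on Voiculescu's dual systems and liberation derivation [Vo]; a related notion of liberation dual system appears in [Yi]. The idea of proving factoriality from an identity for a partial trace of a derivation comes from Dabrowski's work on self-adjoint tuples [Da]. Lemma 2 is a standard observation going back to Popa [Po].

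## 2. Proof of Theorem B

Fix $t$ and write
$$u=u_t,\qquad N_1=M_1,\qquad N_2=uM_2u^*,\qquad N=N_1\vee N_2 .$$
Let $M*Q$ act by left multiplication on $H=L^2(M*Q)$, where $\langle x,y\rangle=\tau(y^*x)$. Let $P$ be the rank-one projection $Px=\tau(x)1$.

A *reduced word* is a non-empty alternating product of trace-zero elements of $M$ and $Q$. Reduced words identify $H\ominus\mathbb C1$ with the direct sum of the alternating tensor products of $L^2(M)\ominus\mathbb C1$ and $L^2(Q)\ominus\mathbb C1$.

**Lemma 1.** *There is a bounded operator $D$ on $H$ that commutes with $M$ and satisfies $D-uDu^*=P$.*

*Proof.* The functions $\exp(\mathrm ikts)$, $k\in\mathbb Z$, are orthogonal on the interval $[0,2\pi/t]\supset[0,1]$. Extending $g\in L^2(Q)$ by zero, Bessel's inequality gives
$$\sum_k|\langle g,u^k\rangle|^2\le\frac{2\pi}{t}\,\|g\|_2^2 .$$
Hence $T=\sum_{k\ge0}u^kPu^{-k}$ converges strongly to a bounded operator on $L^2(Q)$, and $T-uTu^*=P$ there.

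Let $K^\circ$ be the closed span of the reduced words whose last letter is in $M$, and let $K=\mathbb C1\oplus K^\circ$. Multiplication identifies $H$ with
$$K\otimes L^2(Q)=L^2(Q)\oplus\big(K^\circ\otimes L^2(Q)\big).$$
Put $D=1\otimes T$. Since $K$ is invariant under $M$, the algebra $M$ acts on the first tensor factor and commutes with $D$. Since $K^\circ$ is invariant under $Q$, the unitary $u$ likewise commutes with $D$ on the second summand, where $P$ vanishes. On the first summand, $D-uDu^*=T-uTu^*=P$. ∎

**Lemma 2.** *Let $B\subset M$ be a von Neumann subalgebra and let $e$ be the sum of its blocks. If $y\in M*Q$ commutes with $B$, then $y(1-e)\in M$.*

*Proof.* Let $K_1$ be the closed span of the reduced words that begin and end in $Q$. As an $M$-bimodule,
$$H\ominus L^2(M)\cong L^2(M)\otimes K_1\otimes L^2(M).$$
This is a direct sum of copies of the bimodule of Hilbert–Schmidt operators on $L^2(M)$. The component of $y(1-e)$ in any copy is a Hilbert–Schmidt operator $Y$ that commutes with $B$ and satisfies $eY=0$.

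If $Y\ne0$, an eigenspace of $YY^*$ with positive eigenvalue is a finite-dimensional $B$-invariant subspace of $(1-e)L^2(M)$. Then $B(1-e)$ has a non-zero normal finite-dimensional representation, and hence a block. This contradicts the definition of $e$. So $y(1-e)$ lies in $L^2(M)\cap(M*Q)=M$. ∎

The next identity holds for arbitrary von Neumann subalgebras $M_1,M_2\subset M$.

**Proposition 3.** *Let $z$ be a central projection of $N$, and let $z'=1-z$. Then*
$$\tau(z)\tau(z')=\sum_{i=1}^2\ \sum_{p\text{ a block of }N_i}\frac{\tau(zp)\,\tau(z'p)}{k_p^2}.\tag{2.1}$$

*Proof.* Put $D_1=D$ and $D_2=-uDu^*$. Then $D_1$ commutes with $M$, $D_2$ commutes with $uMu^*$, and $D_1+D_2=P$. Since $\langle Pz,z'\rangle=\tau(z)\tau(z')$, it suffices to show that $\langle D_iz,z'\rangle$ equals the $i$-th inner sum in (2.1).

Fix $i$, and let $j$ be the other index. Let $e$ be the sum of the blocks of $N_i$. The unitary group $G=\prod_pU(k_p)$ of $N_ie$ is compact in $\|\cdot\|_2$. Let $dv$ be its Haar probability measure. (If $e=0$, then $G=\{0\}$.) We claim that
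$$\int_G\langle[D_j,x]v,\,z'v\rangle\,dv=0\qquad\text{for all }x\in N.\tag{2.2}$$

As $G$ and $D_jG$ are compact subsets of $H$, the integral is strongly continuous in $x$ on bounded sets. By Kaplansky's density theorem and linearity, we may assume that $x$ is a product of unitaries from $N_1$ and $N_2$.

We have $[D_j,b]=0$ for $b\in N_j$, and $[D_j,b]=[P,b]$ for $b\in N_i$. By the Leibniz rule, $[D_j,x]$ is therefore a sum of terms $x_1[P,b]x_2$, with $x_1,x_2\in N$ and $b$ a unitary of $N_i$. For such a term, put $h(v)=\tau(x_2v)\,\tau(v^*z'x_1b)$. Then
$$\langle x_1[P,b]x_2v,\,z'v\rangle=\tau(bx_2v)\,\tau(v^*z'x_1)-\tau(x_2v)\,\tau(v^*z'x_1b)=h(vb)-h(v).$$
This has integral zero, because $v\mapsto vb$ is right translation by $be\in G$. This proves (2.2).

Now take $x=z$ in (2.2). Since $zz'=0$, we get $\int_G\langle D_j(zv),z'v\rangle\,dv=0$. Each $v\in G$ commutes with $z$, $z'$ and $D_i$, and $v^*v=e$. Therefore
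$$\int_G\langle P(zv),z'v\rangle\,dv=\int_G\langle D_i(zv),z'v\rangle\,dv=\langle D_i(ze),z'\rangle.\tag{2.3}$$

By Lemma 2, applied to $z$ or to $u^*zu$, the element $z(1-e)$ lies in $M$ if $i=1$ and in $uMu^*$ if $i=2$. In both cases it commutes with $D_i$. So the vector $D_i(z(1-e))=z(1-e)D_i(1)$ is orthogonal to $z'$. Thus the right side of (2.3) equals $\langle D_iz,z'\rangle$.

The left side of (2.3) is $\int_G\tau(zv)\overline{\tau(z'v)}\,dv$. Write $v=(v_p)_p$, and let $\operatorname{tr}$ denote the normalized matrix trace. The functional $\tau(z\,\cdot)$ is tracial on $N_i$, so
$$\tau(zv)=\sum_p\tau(zp)\operatorname{tr}(v_p),$$
and similarly for $z'$. By Schur orthogonality,
$$\int_G\operatorname{tr}(v_p)\overline{\operatorname{tr}(v_q)}\,dv=\frac{\delta_{pq}}{k_p^2}.$$
Hence the left side of (2.3) is the $i$-th inner sum in (2.1). ∎

*Proof of Theorem B.* Suppose that $N$ has a central projection $z$ with $s=\tau(z)\in(0,1)$. Write $c_i=c(M_i)=c(N_i)$. For a block $p$ of $N_i$, put $s_p=\tau(zp)/\tau(p)$. The $i$-th inner sum in (2.1) is
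$$\sum_p\frac{\tau(p)}{k_p^2}\,\tau(p)s_p(1-s_p)\ \le\ c_i\sum_p\tau(p)s_p(1-s_p)\ \le\ c_i\,s(1-s).\tag{2.4}$$
The second inequality is Jensen's inequality for the concave function $x(1-x)$. We apply it to the partition of $1$ into the blocks of $N_i$ and the remaining projection, and drop the non-negative contribution of the latter.

Now (2.1) gives $1\le c_1+c_2$. This is a contradiction when $c_1+c_2<1$, which is the only case needed for Theorem A.

If $c_1+c_2=1$, then both $c_i$ are positive, since both are less than $1$, and equality holds throughout (2.4). By strict concavity, equality in the second inequality forces $s_p=s$ for all $p$, and $\sum_p\tau(p)=1$. Equality in the first then gives $\tau(p)=c_ik_p^2$ for all $p$. Summing over $p$ yields $c_i=1/\dim M_i$. Thus $1/\dim M_1+1/\dim M_2=1$, so both dimensions are $2$. This case was excluded. Hence $N$ is a factor.

Finally, choose non-zero trace-zero elements $a\in M_1$ and $b\in M_2$, and put $u_\circ=u-\tau(u)\ne0$. For $n\geq1$, the element $(aubu^*)^n\in N$ is the non-zero reduced word $(au_\circ bu_\circ^*)^n$ plus a linear combination of $1$ and shorter reduced words. These powers are therefore linearly independent. So $N$ is infinite-dimensional, and is a II$_1$ factor. ∎

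## 3. Proof of Theorem A

### Blocks and atoms

Let $B$ be a separable C\*-algebra. We use the classical fact that every $\varphi\in T(B)$ is the barycentre of a unique Borel probability measure $\mu_\varphi$ on the extreme traces [Sa, Theorem 3.1.18]. By uniqueness, $\mu_\varphi(\{\theta\})$ is the largest $s$ with $s\theta\le\varphi$.

Suppose that $\varphi=\tau\circ\pi$, where $\pi:B\to(M,\tau)$ is a representation. The positive tracial functionals below $\varphi$ are exactly those of the form $\tau(h\pi(\cdot))$, with $0\le h\le1$ central in $\pi(B)''$. Consequently, the blocks $p$ of $\pi(B)''$ correspond bijectively to the finite-dimensional atoms of $\mu_\varphi$. The atom belonging to $p$ is
$$\theta_p=\tau(p\,\pi(\cdot))/\tau(p).$$
It is $k_p$-dimensional and has mass $\tau(p)$.

Let $d(B)$ be the least dimension of an isolated extreme finite-dimensional trace of $B$, with $d(B)=\infty$ if there is none.

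**Lemma 4.** *Let $\pi:B\to(M,\tau)$ be a representation. Let $F\subset B$ be finite, $\varepsilon>0$ and $L\in\mathbb N$. There are a tracial von Neumann algebra $S$ and a representation $\pi':B\to M\bar\otimes S$ such that*
$$\|\pi'(b)-\pi(b)\otimes1\|_2\le\varepsilon\quad(b\in F),\qquad c(\pi'(B)'')\le\max\{1/L,\ 1/d(B)^2\}.$$

*Proof.* First suppose that $\pi$ maps onto $M=\mathbb M_k$, and that $\theta=\operatorname{tr}\circ\pi$ is not isolated. Choose traces $\psi_n\to\theta$, each the average of $L$ distinct extreme traces. Let $\sigma_n:B\to S_n$ be their GNS representations.

Choose $W\in\mathbb M_k\otimes B$ such that $(\mathrm{id}\otimes\pi)(W)$ is the flip unitary of $\mathbb M_k\otimes\mathbb M_k$. The elements
$$W^*W-1\qquad\text{and}\qquad W(\pi(b)\otimes1)-(1\otimes b)W\quad(b\in B)$$
lie in the kernel of $\mathrm{id}\otimes\pi$. Every $Y$ in this kernel satisfies
$$\|(\mathrm{id}\otimes\sigma_n)(Y)\|_2^2=(\operatorname{tr}\otimes\psi_n)(Y^*Y)\longrightarrow(\operatorname{tr}\otimes\theta)(Y^*Y)=0.$$
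Put $W_n=(\mathrm{id}\otimes\sigma_n)(W)$. Since $\mathbb M_k\otimes S_n$ is finite, we can write $W_n=w_n|W_n|$ with $w_n$ unitary. Then $\|W_n-w_n\|_2\le\|W_n^*W_n-1\|_2\to0$. So the representation
$$\pi_n(b)=w_n^*(1\otimes\sigma_n(b))w_n$$
has trace $\psi_n$, and $\|\pi_n(b)-\pi(b)\otimes1\|_2\to0$ for every $b\in B$.

In general, apply this construction to $\pi(\cdot)p$ for each block $p$ of $\pi(B)''$ such that $\theta_p$ is not isolated. We obtain representations $\pi_p:B\to\pi(B)''p\otimes S_p$ with error at most $\varepsilon$ on $F$, measured in the normalized trace. With $p$ ranging over these blocks, put
$$S=\overline{\bigotimes}_pS_p,\qquad\pi'(b)=\pi(b)\Big(1-\sum_pp\Big)\otimes1+\sum_p\pi_p(b).$$
The squared error on $F$ is at most $\sum_p\tau(p)\varepsilon^2\le\varepsilon^2$.

The measure $\mu_{\tau\circ\pi'}$ is obtained from $\mu_{\tau\circ\pi}$ by removing each non-isolated finite-dimensional atom and dividing its mass equally among $L$ distinct points. So every non-isolated finite-dimensional atom of the new measure has mass at most $\sum_p\tau(p)/L\le1/L$. Every isolated one has dimension at least $d(B)$. This gives the bound on $c$. ∎

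### (2) implies (1) and the density statement

Let $\pi:A\to(M,\tau)$ be the GNS representation of a trace. By a *small perturbation* of $\pi$ we mean a representation into a tracial extension of $M$ that is as close to $\pi$ as we prescribe, in $\|\cdot\|_2$, on a prescribed finite set. We show that $\pi$ has small perturbations whose image generates a II$_1$ factor. This is what Wasserstein density of the infinite-dimensional extreme traces means. It implies weak\* density, since $|\tau(x)|\le\|x\|_2$.

By the universal property, we may perturb $\pi|_{A_1}$ and $\pi|_{A_2}$ independently. Closeness on suitable finite subsets of $A_1$ and $A_2$ gives closeness on any given finite subset of $A$, because representations are contractive and words in $A_1,A_2$ span a dense subspace. At each stage, write $M_i=\pi(A_i)''$ for the current representation $\pi$.

By (2), after possibly exchanging the indices, one of the following cases holds.

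* **$d(A_1)\ge2$ and $d(A_2)\ge2$.** Apply Lemma 4 with $L=4$ to each restriction in turn. Then $c(M_1),c(M_2)\le1/4$.

* **$d(A_1)=\infty$.** First arrange that $M_2\ne\mathbb C$. If $\pi|_{A_2}$ is a scalar homomorphism $\chi$, choose a trace on $A_2$ other than $\chi$, with GNS representation $\sigma:A_2\to S$. Replace $\pi|_{A_2}$ by $1\otimes(\chi\oplus\sigma)$, with values in $M\bar\otimes(\mathbb C\oplus S)$, giving the summand $S$ a small positive weight. Now $c(M_2)<1$. Apply Lemma 4 to $\pi|_{A_1}$ with $1/L<1-c(M_2)$.

In both cases we reach $c(M_1)+c(M_2)<1$. Since $c(\mathbb C)=1$ and $c(\mathbb C^2)\ge1/2$, all the hypotheses of Theorem B hold. Conjugating $\pi|_{A_2}$ by $u_t$, with $t$ small, gives the required perturbation.

### (1) implies (3)

Each $A_i$ has a trace whose GNS algebra is not $\mathbb C$. The tensor product and the free product of two such traces give different traces on $A$: the images of $A_1$ and $A_2$ commute in the first GNS algebra but not in the second. So the convex set $T(A)$ has more than one point, and hence has no isolated points. A dense subset of it has no isolated points either.

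### (3) implies (2)

Suppose that (2) fails. Say that $\chi$ is an isolated 1-dimensional trace of $A_1$, and that $\theta=\operatorname{tr}\circ\rho$ is an isolated extreme trace of $A_2$, where $\rho:A_2\to\mathbb M_k$ is onto. The homomorphisms $\chi(\cdot)1$ and $\rho$ define a surjection $A\to\mathbb M_k$, and so a $k$-dimensional extreme trace $\varphi$. We show that $\varphi$ is isolated.

Let $\varphi_n\to\varphi$ be extreme traces, with GNS representations $\pi_n$. Let $\mu_n$ be the representing measure of $\varphi_n|_{A_2}$. Every weak\* limit point of $(\mu_n)$, as a measure on $T(A_2)$, has barycentre $\theta$. Since $\theta$ is extreme, it follows that $\mu_n\to\delta_\theta$. Choose an open set $U\subset T(A_2)$ containing $\theta$ and no other extreme trace. Then $\mu_n(\{\theta\})=\mu_n(U)\to1$. The same argument applies to $\chi$.

Thus, for large $n$, the algebras $\pi_n(A_1)''$ and $\pi_n(A_2)''$ have blocks $p_n$ and $q_n$, with $\tau(p_n),\tau(q_n)\to1$, such that
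$$\pi_n(a)p_n=\chi(a)p_n\quad(a\in A_1),\qquad\pi_n(b)q_n=\rho(b)\quad(b\in A_2).$$
Here we identify $\pi_n(A_2)''q_n$ with $\mathbb M_k$.

Let $\Gamma$ be the finite group of signed permutation matrices, which spans $\mathbb M_k$. For $g\in\Gamma$, let $\tilde g=g+(1-q_n)$, a unitary of $\pi_n(A_2)''$. Put
$$r_n=q_n\wedge\bigwedge_{g\in\Gamma}\tilde g\,p_n\,\tilde g^* .$$
Since $r_n\le p_n$, it commutes with $\pi_n(A_1)$. Since $r_n\le q_n$ and $r_n$ commutes with every $\tilde g$, it also commutes with $\pi_n(A_2)$. So $r_n$ is central in the factor $\pi_n(A)''$. Moreover,
$$\tau(1-r_n)\le\tau(1-q_n)+|\Gamma|\,\tau(1-p_n)\longrightarrow0.$$
For large $n$ we therefore have $r_n=1$. Then $p_n=q_n=1$, and $\varphi_n=\varphi$. As $T(A)$ is metrizable, $\varphi$ is isolated, so (3) fails.

This completes the proof of Theorem A. ∎
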